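\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\K}{\mathbb K}\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}\newcommand{\oD}{{\bar\Delta}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Coind}{Coind}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
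\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}

\title{On existence and uniqueness of tensor products of arbitrary categorifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Losev and Webster proved that a tensor product of irreducible categorifications is unique, and left open existence and uniqueness for arbitrary factors. We prove both, for any number of factors, when the Lie algebra has finite type. For every other Kac--Moody algebra uniqueness fails, and existence already fails for $\widehat{\mathfrak{sl}}_2$. In arbitrary type, we give an axiom that restores uniqueness for two factors, and a necessary and sufficient condition for a tensor product satisfying it to exist.
\end{abstract}
\maketitle

\section{Introduction}

Categorical actions of a Kac--Moody algebra $\g$, as developed in \cite{CR,Rou,KL3}, have no evident tensor product. The external product of two of them carries an action of $\g\oplus\g$, but there is no direct way to restrict it to the diagonal: the category itself has to change.

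For irreducible factors, Webster \cite{Web} found suitable categories, and Losev and Webster \cite{LW} characterized them. A {\bf tensor product categorification} is a standardly stratified category with a $\g$-action, whose associated graded is the external product, and whose Chevalley functors act on standard objects as the coproduct prescribes. By \cite[Thm.~6.1]{LW}, it is unique when all factors are irreducible. The remark closing \cite[\S3.2]{LW} formulates the axioms for arbitrary factors and leaves both existence and uniqueness open. We settle this problem. Our categorifications have finite weight subcategories, weights bounded above and nilpotent dots; Section~\ref{s:def} gives the precise definitions.

\begin{itheorem}\label{A}
Let $\g$ be of finite type, and let $\cC^1,\dots,\cC^n$ be arbitrary $\g$-categorifications. Then $\cC^1\boxtimes\dots\boxtimes\cC^n$ has a tensor product categorification, unique up to a strongly equivariant equivalence which commutes with standardization. The same holds for every $\g^{\oplus n}$-categorification in place of $\cC^1\boxtimes\dots\boxtimes\cC^n$.
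\end{itheorem}

In general type the answer involves two conditions, {\bf orthogonality} and {\bf perfectness}, given in Definition~\ref{d:orth}.

\begin{itheorem}\label{B}
Let $\g$ be a symmetrizable Kac--Moody algebra.
\begin{enumerate}
\item If $\cC^1,\dots,\cC^{n-1}$ categorify irreducible modules and $\cC^n$ is arbitrary, then $\cC^1\boxtimes\dots\boxtimes\cC^n$ has at most one tensor product categorification.
\item If $\cC^1$ is arbitrary and $\cC^2$ is the module category of a cyclotomic KLR algebra $R^\nu$, then $\cC^1\boxtimes\cC^2$ has exactly one.
\item A $\g^{\oplus2}$-categorification has at most one orthogonal tensor product categorification. It has one if and only if it is perfect.
\item Let the ground field be algebraically closed and the KLR relations homogeneous. If $\g$ is not of finite type, then some $\cC^1\boxtimes\cC^2$ has two inequivalent tensor product categorifications. If the Cartan matrix has entries $a_{ij},a_{ji}\leqslant-2$, then some $\cC^1\boxtimes\cC^2$ has none.
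\end{enumerate}
\end{itheorem}

Part (1) contains the uniqueness theorem of \cite{LW}, and part (4) shows that Theorem~\ref{A} holds for no other $\g$.

The proof describes a standardly filtered object $X$ by the collection of all $\gr(E_{i_1}\cdots E_{i_m}X)$, with the short exact sequences that relate them. Such collections form an exact category defined in terms of the factors alone, on which the $E_i$ act tautologically. The main work is to construct the adjoints $F_i$. For this we extend an exact sequence of Kang and Kashiwara \cite[\S4]{KK} from cyclotomic quotients to all categorifications. We also use categorical splitting, which goes back to \cite{Los,LW}, the reduction to minimal categorifications of \cite{CR}, and the standardization method of Dlab and Ringel \cite{DR}.

Our exact category is an abelian version of an idea of Rouquier, who has announced a general tensor product in a homotopical setting. His construction has been carried out for $\mathfrak{gl}(1|1)^+$ by Manion and Rouquier \cite{MR}. McMillan \cite{McM} constructed an abelian model for $\mathfrak{sl}_2$ when one factor is the fundamental representation. A monoidal structure arising from Fukaya categories is described in \cite{Ag}, and a formal framework for additive 2-representations in \cite{MT}. We do not compare our construction with these. The uniqueness theorem of \cite{LW} was extended to certain modules over $\mathfrak{sl}_\infty$ in \cite{BLW}. Lee \cite{Lee} extended the axioms and the crystal theorem of \cite{LW} to mixed products of lowest and highest weight modules. We treat neither crystals nor unbounded weights here.

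\section{Tensor product categorifications}\label{s:def}

\subsection{Categorical $\g$-actions}
Let $\K$ be a field. Let $\g$ have finitely many, linearly independent simple roots $\alpha_i$, $i\in I$, and put $a_{ij}=\alpha_i^\vee(\alpha_j)$. Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ as in \cite[\S4.1]{Rou}. Thus $Q_{ii}=0$, and for $i\neq j$ the polynomial $Q_{ij}$ has degree $-a_{ij}$ in $u$, with leading coefficient in $\K^\times$. In finite type we take them homogeneous.

The KLR category $\cH$ is the linear monoidal category whose objects are words in $I$, generated by dots $x\colon i\to i$ and crossings $\tau\colon ij\to ji$. On the word $ij$ we have
\[
\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij},\qquad \tau^2=Q_{ij}(x_1,x_2),
\]
and a braid relation expresses $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ as a polynomial in the dots. The KLR algebra $R_\beta$ is the endomorphism algebra of the sum of the words of weight $\beta$.

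\begin{defi}
A {\bf $\g$-categorification} is a category $\cV=\bigoplus_\mu\cV_\mu$ with biadjoint functors $E_i,F_i$ and an action of $\cH$ on the $E_i$ with nilpotent dots, such that:
\begin{itemize}
\item each $\cV_\mu$ is the category of finite dimensional modules over a finite dimensional algebra with absolutely irreducible simples;
\item $[E_i],[F_i]$ make $[\cV]=\mathbb C\otimes K_0(\cV)$ an integrable $\g$-module with weight spaces $[\cV_\mu]$, and each weight lies below one of finitely many given weights.
\end{itemize}
\end{defi}

We write $E_\bi=E_{i_1}\cdots E_{i_m}$, $F_\bi$ for its adjoint, and $E_\beta$ for the sum of the $E_\bi$ of weight $\beta$. Let $\eta,\varepsilon$ be the unit and counit of $F_i\dashv E_i$, and let $\sigma\colon F_iE_j\to E_jF_i$ be the mate of $\tau$. By \cite[Thm.~5.27]{Rou}, $\sigma$ is invertible for $i\neq j$. For $i=j$ and $\lambda=\alpha_i^\vee(\mu)$, the following map on $\cV_\mu$ is invertible:
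\begin{align*}
\rho&=(\sigma,\eta,x\eta,\dots,x^{\lambda-1}\eta)\colon F_iE_i\oplus 1^{\oplus\lambda}\to E_iF_i&&(\lambda\geqslant0),\\
\rho&=(\sigma,\varepsilon,\varepsilon x,\dots,\varepsilon x^{-\lambda-1})\colon F_iE_i\to E_iF_i\oplus1^{\oplus-\lambda}&&(\lambda\leqslant0).
\end{align*}
Conversely, suppose that an adjoint pair $F_i\dashv E_i$ on an additive category has a nil-Hecke action with $\rho$ invertible. Then also $E_i\dashv F_i$, with unit and counit built from $x,\tau,\eta,\varepsilon,\rho^{-1}$; see \cite{Bru}.

For $\g^{\oplus n}$ we write ${}_kE_i,{}_kF_i$ for the functors of the $k$th copy. If $n=2$ we also write $E_i',F_i'$ and $E''_i,F''_i$. Crossings between different copies are isomorphisms commuting with all dots and crossings, and we suppress them. An object of weight $\mu=(\mu_1,\dots,\mu_n)$ has {\bf first weight} $\mu_1$ and {\bf total weight} $\sum\mu_k$.

\subsection{Definition}
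We use standardly stratified categories as in \cite[\S2]{LW}. Thus each quotient functor $\cC_{\leqslant\mu}\to\cC_\mu$ has an exact left adjoint $\Delta$. Moreover, each indecomposable projective surjects onto the standardization of the corresponding projective of $\cC_\mu$, with kernel filtered by standardizations of projectives from higher strata. Put $\gr\cC=\bigoplus\cC_\mu$, and let $\cC^\oD$ consist of the objects filtered by objects $\Delta(M)$. We need the following standard facts; see \cite[\S2]{LW} and \cite[Ch.~3]{BS}.
\begin{itemize}
\item[(S1)] For $M\in\cC_\mu$ and $N\in\cC_{\xi}$, the space $\Ext^*(\Delta M,\Delta N)$ vanishes unless $\mu\leqslant\xi$. It equals $\Ext^*(M,N)$ if $\mu=\xi$.
\item[(S2)] The exact category $\cC^\oD$ contains the projectives and has the same Ext groups as $\cC$. Each of its objects $X$ has a canonical filtration with subquotients $\Delta(\gr_\mu X)$, higher strata being subobjects, and $\gr\colon\cC^\oD\to\gr\cC$ is exact.
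\item[(S3)] The subquotient of $\cC$ attached to an interval of strata is standardly stratified. The quotient functor identifies the standardly filtered objects supported on the interval, and their Ext groups, with those of the subquotient.
\end{itemize}

\begin{defi}
An {\bf $n$-fold tensor product categorification} is a standardly stratified $\g$-categorification $\cC$ satisfying the following.
\begin{itemize}
\item[(TPC1)] The strata are labeled by $n$-tuples of weights, and $\Delta(\cC_\mu)$ has weight $\sum\mu_k$. We have $\mu\geqslant\xi$ when the total weights agree and $\mu_1+\dots+\mu_k\leqslant\xi_1+\dots+\xi_k$ for all $k$.
\item[(TPC2)] $\gr\cC$ admits the structure of a $\g^{\oplus n}$-categorification whose weight subcategories are the strata.
\item[(TPC3)] $E_i\Delta(M)$ is filtered by the objects $\Delta({}_kE_iM)$, $1\leqslant k\leqslant n$, and likewise for $F_i$.
\end{itemize}
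\end{defi}

These are the axioms of \cite{LW} without irreducibility. They concern objects only, so they cannot detect the dots and crossings on $\gr\cC$. We show in Section~\ref{s:split} that $\cC$ always induces a canonical action on $\gr\cC$, with the same effect on objects. We call $\cC$ a tensor product categorification {\bf of} $\cD$ if $\gr\cC$, with this induced action, is identified strongly equivariantly with $\cD$. In the setting of \cite{LW} such an identification always exists, by \cite[Prop.~3.2]{LW}.

Let $\hat\cD$ denote the category of all modules over the algebras defining $\cD$. We write $\Ext_{R_\beta}$ for Ext between $R_\beta$-module objects of $\hat\cD$.

\begin{defi}\label{d:orth}
We call $\cC$ {\bf orthogonal} if $\Ext^*(\Delta M,\Delta N)=0$ whenever $M,N$ have different first weights and ${}_1E_iN=0$ for all $i$.

We call a $\g^{\oplus2}$-categorification {\bf perfect} if $\Ext^k_{R_\beta}(E''_\beta P,E'_\beta N)=0$ for $k\gg0$, for every $\beta$, every projective $P$ and every object $N$.
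\end{defi}

\subsection{Actions on exact categories}
A {\bf flagged category} over a $\g^{\oplus n}$-categorification $\cD$ is an exact category $\cX$ with exact functors $\Delta\colon\cD\to\cX$ and $\gr\colon\cX\to\cD$. We require that $\gr\Delta\cong1$, that $\Delta$ is fully faithful on each $\cD_\mu$, and that each $X$ has a functorial finite filtration with subquotients $\Delta(\gr_\mu X)$. Put $[X]=[\gr X]$. Counting lengths, we get:
\begin{itemize}
\item[(LC)] A morphism $u$ between objects of the same class is invertible as soon as $\gr u$ is injective or surjective.
\end{itemize}

Fix $i$ and some of the copies of $\g$. A {\bf weak action} on $\cX$ is a pair of exact functors $F\dashv E$, with a nil-Hecke action on $E$ with nilpotent dots, which satisfies (TPC3) for this $i$ and these copies. We assume that $\cX$ is a direct sum of $\mathfrak{sl}_2$-weight subcategories, so that $\rho$ is defined.

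Let $\Phi$ be a weight-preserving functor between two categories with such pairs $F\dashv E$. Let $s\colon\Phi E\to E\Phi$ commute with $x$ and $\tau$, and let $\bar s\colon F\Phi\to\Phi F$ be its mate. Unwinding the definitions gives
\begin{equation}\label{e:mate}
sF\circ\Phi\rho\circ\bar sE=E\bar s\circ\rho\Phi\circ Fs,
\end{equation}
where the outer maps are extended by identities on the summands $1^{\oplus|\lambda|}$.

\begin{Lem}\label{l:weak}
\begin{enumerate}
\item For any weak action, $\rho$ is invertible. Hence $E$ and $F$ are biadjoint.
\item Let $\Phi$ be an exact functor between flagged categories with weak actions, which commutes with $[E]$ and $[F]$ on classes. Then $s$ is invertible if and only if $\bar s$ is.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider a natural transformation between exact functors of flagged categories which agree on classes. By (LC), the objects on which it is invertible are closed under admissible subobjects, quotients and extensions. Every simple of $\cD$ is a quotient of some $F^\ba S:={}_1F^{a_1}\cdots{}_nF^{a_n}S$, where $S$ is simple and killed by the ${}_kE$; here only the chosen copies occur. Also $\Delta(F^\ba S)$ is a subquotient of $F^{|\ba|}T$, where $T=\Delta(S)$ and $ET=0$. So it suffices to test invertibility on the objects $F^rT$. Symmetrically, we may test it on objects $E^rT'$ with $FT'=0$.

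(1) Let $m$ be the weight of $T$, and let $H_r$ be the cyclotomic nil-Hecke algebra of level $m$ on $r\leqslant m$ strands. It has dimension $d_r=r!\,m!/(m-r)!$. Since $[E^rF^rT]=d_r[S]$, the space $\End(F^rT)=\Hom(S,\gr E^rF^rT)$ has dimension at most $d_r$. For $r=1$ this forces $x^m=0$ on $FT$, so $H_r$ acts on $F^rT$. The action is faithful, because $H_r$ embeds in the simple algebra $H_m$ and $F^mT\neq0$. Therefore $\End(F^rT)=H_r$, and $E^rF^rT$ is a direct sum of copies of $T$.

Apply \eqref{e:mate} to the functor from free modules over the $H_r$ to $\cX$ which sends $H_r$ to $F^rT$. Here $\bar s$ is the identity, and $\rho$ is invertible on the source \cite[\S5.3, Thm.~5.27]{CR}. Evaluated on $H_r$, the map $\Hom(F^rT,sF)$ is the isomorphism $H_{r+1}\to\End(F^{r+1}T)$. Thus, for $u=\rho_{F^rT}$, the map $\Hom(F^rT,u)=\Hom(T,E^ru)$ is onto. The target of $E^ru$ is a sum of copies of $T$, so $E^ru$ is invertible by (LC).

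This isomorphism respects the filtrations by strata of the source and target of $u$, whose corresponding terms have equal classes. Hence each $E^r\Delta(\gr_\mu u)$ is invertible. So the cokernel $C$ of $\gr u$ is killed by all monomials of degree $r$ in the ${}_kE$, and $\Hom(F^\ba S,C)=0$ for $|\ba|=r$. On the other hand, the relations in $\cD$ show that $\gr$ of the target of $u$ is filtered by summands of sums of such objects $F^\ba S$. Thus $C=0$, and $u$ is invertible by (LC).

(2) Suppose that $\bar s$ is invertible. By \eqref{e:mate} and (1), $s$ is invertible on $FX$ whenever it is invertible on $X$. On $T$ it is a map between zero objects. So it is invertible on all $F^rT$. The converse is symmetric, using the objects $E^rT'$.
\end{proof}

The proof uses integrability but not boundedness of weights, so it also applies with $E$ and $F$ exchanged.

\section{Categorical splitting}\label{s:split}

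\subsection{Splitting off the first factor}
Let $\cC$ be an $n$-fold tensor product categorification, $n\geqslant2$. The strata with a given first weight form an interval. Let $\cC'$ be the sum of the corresponding subquotients, so that $\gr\cC'=\gr\cC$. Each $X\in\cC^\oD$ is canonically filtered by first weights, smaller first weights being subobjects. Passing to subquotients gives an exact functor $G\colon\cC^\oD\to\cC'^\oD$. By (S3), it has an exact section $\Delta'$.

\begin{Prop}\label{p:split}
The category $\cC'$ is canonically a $\g^{\oplus2}$-categorification. We have $E'_j\Delta(M)\cong\Delta({}_1E_jM)$, and $E''_j\Delta(M)$ is filtered by the $\Delta({}_kE_jM)$ with $k\geqslant2$; the same holds for $F_j$. There are natural exact sequences
\begin{equation}\label{e:ses}
0\to E'_jG\xrightarrow{\ \iota_j\ }GE_j\xrightarrow{\ p_j\ }E''_jG\to0
\end{equation}
satisfying the following relations.
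\begin{itemize}
\item[(R1)] The iterates $E'_\bj G\to GE_\bj\to E''_\bj G$ of $\iota$ and $p$ commute with $\cH$.
\item[(R2)] $p_j\iota_j=0$.
\item[(R3)] $p_k\circ\tau\circ\iota_j=E''_k\iota_j\circ E'_jp_k$ as maps $E'_jGE_k\to E''_kGE_j$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $M\in\cC'^\oD$ have first weight $\kappa$. By (TPC3), $GE_j\Delta'M$ has components in first weights $\kappa+\alpha_j$ and $\kappa$. Call them $E'_jM$ and $E''_jM$, and define $F'_j,F''_j$ similarly. These functors are exact, and act on standard objects as claimed. The two extreme components of $GE_\bj\Delta'M$ are $E'_\bj M$ and $E''_\bj M$, so both families inherit actions of $\cH$. The filtration of $X$ by first weights induces a filtration of $GE_\bj X$. For one letter this is \eqref{e:ses}. In general its extreme terms are given by the iterates of $\iota$ and $p$, which proves (R1).

By (S1), the adjunction $F_j\dashv E_j$ induces $F''_j\dashv E''_j$, and $E_j\dashv F_j$ induces $E'_j\dashv F'_j$. By Lemma~\ref{l:weak}(1), both pairs are biadjoint. So they preserve projectives and extend to biadjoint functors on $\cC'$. It remains to make the two families commute.

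By (R1) and (R2), the map $p_k\tau\iota_j$ kills $E'_jE'_kG$ and lands in $E''_kE'_jG$. Hence
\begin{equation}\label{e:s}
p_k\circ\tau\circ\iota_j=E''_k\iota_j\circ s\circ E'_jp_k
\end{equation}
for a unique $s\colon E'_jE''_kG\to E''_kE'_jG$. By naturality along the filtration of $X$, it comes from a transformation $s\colon E'_jE''_k\to E''_kE'_j$. This commutes with the dots and crossings of both families. Indeed, the relations of $\cH$ move them past a strand up to polynomials in the dots, and these error terms are killed by (R2).

Take mates in \eqref{e:s} with respect to $F_k\dashv E_k$ and $F''_k\dashv E''_k$. We get
\[
G\sigma\circ\bar pE_j\circ F''_k\iota_j=\iota_jF_k\circ E'_j\bar p\circ\bar sG,
\]
where $\bar p\colon F''_kG\to GF_k$ is the mate of $p_k$. Evaluate on $\Delta'M$ and take components of first weight $\kappa+\alpha_j$, the largest that occurs. There the maps $\iota$ and $\bar p$ are invertible by construction. So is $G\sigma$, since the additional summands in $\rho$ have first weight $\kappa$. Thus $\bar s$ is invertible, and so is $s$, by Lemma~\ref{l:weak}(2) with $\Phi=E'_j$. Taking $s^{\pm1}$ as the crossings between the two copies, we obtain the action of $\g^{\oplus2}$, and \eqref{e:s} becomes (R3).
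\end{proof}

\subsection{The induced action}\label{s:ind}
The proposition makes $\cC'$ an $(n-1)$-fold tensor product categorification for $\g^{\oplus2}$, in which the first copy of $\g$ acts through the last factor only. Its labels are $((0,\mu_2),\dots,(0,\mu_{n-1}),(\mu_1,\mu_n))$. Split $n-1$ times, and discard the copies of $\g$ which act by zero. The result is $\gr\cC$ with an action of $\g^{\oplus n}$, which we call the {\bf induced action}. For $n=2$ it is the action on $\cC'=\gr\cC$.

\section{A model for standardly filtered objects}

\subsection{Setting}
In this section and the next, $\cD$ is any $\g^{\oplus2}$-categorification. Let $\cM$ be the category of linear functors $V\colon\cH\to\hat\cD$. Put
\[
(\ell_jV)(\bk)=V(j\bk),\qquad(E_jV)(\bk)=V(\bk j).
\]
The functors $E_j$ carry an action of $\cH$.

\begin{defi}
Let $\cN$ be the category of $X\in\cM$ with morphisms $\iota_j\colon E'_jX\to\ell_jX$ and $p_j\colon\ell_jX\to E''_jX$ satisfying (R1)--(R3), where $GE_\bj$ is replaced by $X(\bj\,-)$. Define $\cN^+$ using only $\iota$, and $\cN^-$ using only $p$, subject to (R1). Put $GX=X(\emptyset)$.

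Let $\cE=\cE(\cD)\subset\cN$ consist of those $X$ for which $GX\in\cD$ and all the sequences $0\to E'_jX\to\ell_jX\to E''_jX\to0$ are exact.
\end{defi}

The categories $\cN,\cN^\pm$ are module categories of small linear categories. The $E_j$ act on them and preserve $\cE$, which is closed under extensions. By induction on the length of words, a morphism of $\cE$ is injective (resp.\ surjective) if it is so after applying $G$, and then its cokernel (resp.\ kernel) lies in $\cE$. In the same way, an object of $\cN^-$ with all $p_j$ invertible is of the form $E''_\bullet M\colon\bk\mapsto E''_\bk M$. The exact functor $E''_\bullet$ is right adjoint to $G\colon\cN^-\to\hat\cD$.

\subsection{Standard objects}
Let $h_i$ be the $\cH$-module equal to $\K[x]$ on the word $i$ and zero elsewhere. For $A=h_i$ or $A=E'_\bullet$, and $V\in\cM$, let $A\circ V$ be the convolution, induced from $A(\bi)V(\bj)$ along concatenation of words. Define $V\circ h_i$ likewise. By the basis theorem and Mackey filtration for KLR algebras \cite[Thm.~2.5, Prop.~2.18]{KL1}, convolution is exact, and there are exact sequences
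\begin{equation}\label{e:mackey}
0\to(\ell_jA)\circ V\xrightarrow{\ u_j\ }\ell_j(A\circ V)\xrightarrow{\ v_j\ }A\circ\ell_jV\to0,
\end{equation}
in which the iterates of $u$ and $v$ commute with $\cH$. Here $v_j$ sends $\tau_1\cdots\tau_ma$ to $a$, for $a\in A(\bi)V(j\bj)$ and $m=|\bi|$. We also have $v_k\tau_1u_j=u_jv_k$. Indeed, both sides kill the generators whose second strand comes from $A$, and both send $\tau_2\cdots\tau_ma$ to $a$. For $V\in\cN^-$, the maps $(A\circ p_j)v_j$ make $A\circ V$ an object of $\cN^-$.

\begin{Lem}\label{l:ind}
The functor $\Ind V=E'_\bullet\circ V$, with $\iota=u$, is an exact left adjoint to the forgetful functor $\cN\to\cN^-$. The forgetful functors $\cN\to\cN^+$ and $\cN^-\to\cM$ have exact right adjoints $\Coind$, given by the same formula. The maps $p_j$ are surjective on injective objects of $\cN$.
\end{Lem}
\begin{proof}
The properties of $u,v$ give (R1)--(R3). For $Y\in\cN$, a morphism $V\to Y$ in $\cM$ extends uniquely to a morphism $\Ind V\to Y$ commuting with $\iota$. Now $\ell_k\Ind V$ is generated by the image of $\iota_k$, which $p_k$ kills, and by the elements $\tau_1\cdots\tau_m\iota_\bi(a)$ with $a\in E'_\bi V(k\bj)$. In any object of $\cN$, (R3) gives $p_k\tau_1\cdots\tau_m\iota_\bi=\iota_\bi p_k$. So the extension commutes with $p$ exactly when the original map does.

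We have $\cH\cong\cH^{\rm op}$, and the relations are preserved when we reverse arrows and exchange $(E',\iota)$ with $(E'',p)$. The construction of $\Ind$ involves only finite direct sums, so it dualizes to give $\Coind$. Since $\iota$ is injective on $\Ind V$, the map $p$ is surjective on every $\Coind V$. An injective object is a summand of one of these.
\end{proof}

For $M\in\cD$, put $\Delta(M)=\Ind(E''_\bullet M)$. It lies in $\cE$ by \eqref{e:mackey}.

\begin{Lem}\label{l:ext}
\begin{enumerate}
\item Let $M$ have first weight $\kappa$, and let $X\in\cE$ be such that $GX$ has no component of first weight $<\kappa$. Then $G\colon\Ext^*_\cN(\Delta M,X)\to\Ext^*(M,GX)$ is bijective.
\item The category $\cE$ is flagged over $\cD$, with $\gr=G$. There are exact sequences $0\to\Delta(E''_jM)\to E_j\Delta(M)\to\Delta(E'_jM)\to0$.
\item If $M$ and $N$ have first weights $\kappa$ and $\kappa-\beta$, then
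\begin{equation}\label{e:ext}
\Ext^*_\cN(\Delta M,\Delta N)\cong\Ext^*_{R_\beta}(E''_\beta M,E'_\beta N).
\end{equation}
This is zero unless $\beta\geqslant0$, and is finite dimensional in each degree.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The category $\cN^-$ decomposes by first weights. The parts of $X$ of first weights $\kappa-\alpha_j$ vanish, so all $p_j$ are invertible on the part of first weight $\kappa$. That part is therefore of the form $E''_\bullet(-)$. Apply the adjunctions for $\Ind$ and $E''_\bullet$.

(2) Let $M$ be the component of $GX$ of a minimal first weight. By (1) we get an injection $\Delta M\to X$, whose cokernel lies in $\cE$. Repeating this gives the filtration, which is functorial by (1). For the last claim, note that $GE_j\Delta(M)=E'_jM\oplus E''_jM$.

(3) Dually, $\Coind(E'_\bullet N)$ lies in $\cE$ and has value $N$ at $\emptyset$. By (2), it is isomorphic to $\Delta N$. The two adjunctions of Lemma~\ref{l:ind} turn the left side of \eqref{e:ext} into $\Ext^*_\cM(E''_\bullet M,E'_\bullet N)$, to which only words of weight $\beta$ contribute. Finally, $R_\beta$ is noetherian, and both modules are finite dimensional.
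\end{proof}

\section{The functors $F_i$}

\subsection{Two adjoints on $\cN^-$}
For $Y\in\cN^-$, put $\partial_jY=\ker(p_j\colon\ell_jY\to E''_jY)$.

\begin{Lem}\label{l:partial}
The maps $p_k\tau_1$ make $\partial_jY$ an object of $\cN^-$, and $\partial_j$ is right adjoint to $h_j\circ-$. For $Y\in\cN$, the map $\iota_j\colon E'_jY\to\partial_jY$ is a morphism of $\cN^-$. It is invertible for $Y\in\cE$.
\end{Lem}
\begin{proof}
By (R1) we have $E''_kp_j\circ p_k\tau_1=\tau\circ E''_jp_k\circ p_j$, so $p_k\tau_1$ maps $\ell_k\partial_jY$ to $E''_k\partial_jY$. Relation (R1) holds for these maps, because the errors made in moving a dot or crossing past the first strand factor through $p_j$.

The module $\ell_k(h_j\circ V)$ is generated by $\delta_{jk}V[x]$, on which $p_k$ vanishes, and by $\tau_1\ell_kV$. So $g\colon V\to\ell_jY$ defines a morphism $h_j\circ V\to Y$ of $\cN^-$ exactly when $p_jg=0$ and $p_k\tau_1g=E''_kg\circ p_k$. This is the adjunction. The last claims follow from (R2), (R3) and the definition of $\cE$.
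\end{proof}

Fix $i$. Let $F_!$ be the left adjoint of $E_i$ on $\cN^-$, with unit $f\colon V(\bk)\to F_!V(\bk i)$. For $|\bk|=m$, put $t=\tau_1\cdots\tau_mf\colon V(\bk)\to F_!V(i\bk)$. Let $\phi\colon F''_iV(\bk)\to F_!V(\bk)$ be adjoint to $p_it$.

\begin{Lem}\label{l:shriek}
The maps $f$ and $\phi$ induce isomorphisms
\[
(V\circ h_i)(\bk)\oplus F''_iV(\bk)\cong F_!V(\bk).
\]
In particular, $F_!$ is exact.
\end{Lem}
\begin{proof}
Both sides preserve colimits, so we may check this on projective generators. For a projective $P\in\cD$, let $\Pi(\bi,P)$ represent $Y\mapsto\Hom(P,Y(\bi))$. The structure $p$ amounts to associative, $\cH$-balanced maps $F''_\bj Y(\bj\bk)\to Y(\bk)$. Therefore
\[
\Pi(\bi,P)(\bk)=F''_\bullet P\otimes_\cH\cH(\bi,\bullet\,\bk)=\bigoplus_SF''_{\bi_S}P\otimes\cH(\bi_{S^c},\bk),
\]
by the basis theorem, where $\bi_S$ runs over the subwords of $\bi$. We have $F_!\Pi(\bi,P)=\Pi(\bi i,P)$. The summands for which $S$ omits the last letter form $\Pi(\bi,P)\circ h_i$. Modulo these, $\phi$ identifies $F''_i\Pi(\bi,P)(\bk)$ with the remaining summands.
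\end{proof}

\subsection{An exact sequence}
The following is our version of the sequence of \cite[\S4]{KK}.

\begin{Prop}\label{p:KK}
Let $M\in\cD_\mu$ and $V=E''_\bullet M$. There is an exact sequence in $\cN^-$
\[
0\to h_i\circ V\to F_!V\to E''_\bullet F''_iM\to0.
\]
\end{Prop}
\begin{proof}
Put $W=F_!V$. Fix a word $\bk$ of length $m$, put $N=V(\bk)$, and let $\lambda$ be the value of $\alpha_i^\vee$ on the second weight of $N$.

{\it Step 1: the maps $p_j$.} Lemma~\ref{l:shriek} and the Mackey filtration give
\begin{equation}\label{e:W}
W(j\bk)=(\ell_jV\circ h_i)(\bk)\oplus\delta_{ij}N[x]\oplus F''_iE''_jN,
\end{equation}
where $x^av$ stands for $x_1^at(v)$. Since $f$ commutes with $p$, the map $p_j$ sends the first summand isomorphically onto $E''_j(V\circ h_i)(\bk)$. It sends the other two to $E''_jF''_iN$ by
\[
\pi_N=\Bigl(\delta_{ij}\sum_a x^a\eta,\ \sigma\Bigr).
\]
For $N[x]$, this is the definition of $\phi$. For the last summand, $p_j\phi$ is adjoint to $E''_ip_j\circ p_i\tau_1\tau_2\cdots\tau_{m+1}f$. By (R1) this equals $\tau\circ E''_j(p_it)$, which is adjoint to $E''_j\phi\circ\sigma$. It follows that every $p_j$ is surjective, that $\partial_jW=0$ for $j\neq i$, and that $\partial_iW(\bk)=K_N:=\ker\pi_N$, with $\pi_N$ taken for $j=i$.

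{\it Step 2: $K_N\cong N[x]$ as $\K[x]$-modules.} The dot $x_1$ acts on $N[x]$ by multiplication. The relation $x_2\tau_1=\tau_1x_1-1$ shows that it acts on $F''_iE''_iN$ by $F''_i(x)-\varepsilon$, where $\varepsilon$ takes values in $N\subset N[x]$. For $r\geqslant0$, put $\Gamma_r=F''_iE''_iN\oplus\bigoplus_{a<r}x^aN$. For $r<0$, let $\Gamma_r\subset F''_iE''_iN$ be the common kernel of the $\varepsilon x^a$ with $0\leqslant a<-r$.

Since $\rho$ is invertible, $\pi_N$ is an isomorphism on $\Gamma_\lambda$, and $\Gamma_r/\Gamma_{r-1}\cong N$ for $r>\lambda$. The operator $x_1$ induces isomorphisms between consecutive ones of these quotients. So $K_N$ is freely generated over $\K[x]$ by $K_N\cap\Gamma_{\lambda+1}\cong N$.

{\it Step 3: the structure maps of $\partial_iW$ are invertible.} Put $N'=E''_kN$, and consider $q=p_k\tau_1\colon K_{N'}\to E''_kK_N$. We compute its index $\dim\ker-\dim\operatorname{coker}$. The index is additive under composition, and is unchanged by perturbations of finite rank.

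The projection $K_N\to N[x]$ has index $\dim F''_iE''_iN-\dim E''_iF''_iN=-\lambda\dim N$. Likewise, the projections of $K_{N'}$ and of $E''_kK_N$ to $N'[x]$ have indices $-(\lambda+a_{ik})\dim N'$ and $-\lambda\dim N'$. Up to finite rank, they intertwine $q$ with the following endomorphism $\bar q$ of $N'[x]$. For $v\in N'$, put $w=\tau_2\cdots\tau_{m+1}f(v)$. Then $\bar q(x^rv)$ is the component in $N'[x]$ of $p_k(\tau_1x_1^r\tau_1w)$.

Note that $p_k(x_1^ax_2^bw)=y^ax^bv$, where $y$ is the dot on $E''_k$. If $k\neq i$, it follows that $\bar q$ is multiplication by $Q_{ik}(x,y)$.

Let $k=i$, and let $c_r$ be the complete symmetric polynomial of degree $r$ in $x_1,x_2$. We have
\[
\tau_1x_1^r\tau_1=\sum_{a+b=r-1}x_1^ax_2^b\tau_1=\sum_{a+b=r-1}\bigl(x_1^a\tau_1x_1^b-x_1^ac_{b-1}\bigr).
\]
By Step 1, $p_i(x_1^a\tau_1x_1^bw)$ has no component in $N'[x]$. So $\bar q$ kills $N'$ and $xN'$, and $\bar q(x^rv)=-x^{r-2}v+\text{(lower terms)}$ for $r\geqslant2$.

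In both cases $\bar q$ has index $a_{ik}\dim N'$. Hence $q$ has index $0$. It also commutes with $x$, since $p_k\tau_1x_1=p_kx_2\tau_1$ on $\ker p_i$. Its kernel is thus a finite dimensional submodule of a free $\K[x]$-module. So the kernel is zero, and $q$ is invertible.

{\it Step 4.} By Steps 2 and 3, $\partial_iW\cong E''_\bullet(M[x])=V[x]$, compatibly with $x$. The inclusion of $V$ gives a morphism $h_i\circ V\to W$. It induces isomorphisms on all $\partial_j$, since $\partial_j(h_i\circ V)=\delta_{ij}V[x]$. The identification $W(\emptyset)=F''_iM$ gives a morphism $W\to E''_\bullet F''_iM$. The composite vanishes, because $(h_i\circ V)(\emptyset)=0$.

The resulting complex is exact at the empty word. Its terms have surjective $p_j$, and it becomes exact under every $\partial_j$. So its homology $H$ satisfies $H(j\bk)\cong E''_jH(\bk)$. By induction on length, $H=0$.
\end{proof}

\subsection{Construction of $F_i$}
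Let $\cK\subset D^b(\cN)$ be the triangulated subcategory generated by $\cE$.

\begin{Thm}\label{t:F}
The functor $E_i$ on $\cK$ has a biadjoint $F_i$. It restricts to an exact functor on $\cE$, and there are exact sequences
\begin{equation}\label{e:F}
0\to\Delta(F'_iM)\to F_i\Delta(M)\to\Delta(F''_iM)\to0.
\end{equation}
\end{Thm}
\begin{proof}
Keep the notation of Proposition~\ref{p:KK}. The transformation $\iota_i\colon E'_i\to\partial_i$ of functors $\cN\to\cN^-$ induces, on left adjoints, a map
\[
c\colon\Ind(h_i\circ V)\to\Ind(F'_iV)=\Delta(F'_iM).
\]
We claim that $c$ induces isomorphisms on $\Ext^*_\cN(-,Y)$ for $Y\in\cE$. Let $J$ be an injective resolution of $Y$ in $\cN$. Then $E'_iJ$ and $\partial_iJ$ are complexes of injectives of $\cN^-$, since both functors have exact left adjoints. The first resolves $E'_iY$. The second resolves $\partial_iY$, because $p_i$ is surjective on $J$ and on $Y$. By Lemma~\ref{l:partial}, $E'_iJ\to\partial_iJ$ is therefore a homotopy equivalence. Applying $\Hom(V,-)$ proves the claim.

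Apply $\Ind$ to Proposition~\ref{p:KK} and push out along $c$. We obtain an extension $Z\in\cE$ of $\Delta(F''_iM)$ by $\Delta(F'_iM)$, and a map $\Ind F_!V\to Z$. By the five lemma and adjunction,
\[
\Ext^*_\cN(Z,Y)\cong\Ext^*_\cN(\Ind F_!V,Y)\cong\Ext^*_{\cN^-}(V,E_iY)\cong\Ext^*_\cN(\Delta M,E_iY)
\]
for $Y\in\cE$, and the composite is induced by a morphism $\Delta M\to E_iZ$. Thus $Z$ represents $\Hom(\Delta M,E_i-)$ on $\cK$.

The objects $X$ for which $\Hom(X,E_i-)$ is representable form a triangulated subcategory. So $E_i$ has a triangulated left adjoint $F_i$ on $\cK$. It preserves $\cE$, which is closed under extensions. By Lemma~\ref{l:weak}(1), $\rho$ is invertible on $\cE$, and hence on $\cK$. Therefore $F_i$ is also a right adjoint.
\end{proof}

\section{Proof of existence}

\subsection{Two factors}
In this subsection $\cD$ is perfect, and Ext between objects of $\cE$ is taken in $\cN$.

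\begin{Lem}\label{l:vanish}
Let $X\in\cE$ with $GX$ projective. Suppose that $\Ext^{>0}(X,\Delta N)=0$ for all $N$ of first weight $>\kappa$. Then $\Ext^{\geqslant2}(X,\Delta N)=0$ for all $N$ of first weight $\kappa$.
\end{Lem}
\begin{proof}
We use downward induction on $\kappa$. If all $E'_j$ kill $N$, the claim follows from \eqref{e:ext}, because $GX$ is projective.

Next let $N=F'_jN_1$. By adjunction and \eqref{e:F}, the object $E_jX$ satisfies the hypotheses with $\kappa+\alpha_j$ in place of $\kappa$. For $k\geqslant2$, both ends of the exact sequence
\[
\Ext^{k-1}(X,\Delta F''_jN_1)\to\Ext^k(X,\Delta F'_jN_1)\to\Ext^k(E_jX,\Delta N_1)
\]
then vanish, the first by assumption and the last by induction.

If the lemma fails, consider the largest $k\geqslant2$ for which $\Ext^k(X,\Delta-)$ is nonzero in first weight $\kappa$. It exists because $\cD$ is perfect and only finitely many simples are relevant. This functor is right exact. It kills the source of $\bigoplus_jF'_jE'_jN\to N$, and also the cokernel, which is killed by all $E'_j$. So it kills every $N$, a contradiction.
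\end{proof}

\begin{Thm}\label{t:exist}
A perfect $\cD$ has an orthogonal tensor product categorification $\cT(\cD)$.
\end{Thm}
\begin{proof}
Choose projective generators $A_\mu$ of the $\cD_\mu$. We first construct an epimorphism $P_\mu\to\Delta(A_\mu)$ in $\cE$ such that $\Ext^{>0}(P_\mu,\cE)=0$, with kernel filtered by objects $\Delta(A_\xi)$, $\xi>\mu$.

Start with $X=\Delta(A_\mu)$. By \eqref{e:ext}, it has no higher Ext to $\Delta(\cD_\xi)$ unless $\xi>\mu$. Run through the finitely many $\xi>\mu$, in a linear order refining the given one. At the stage $\xi$, Lemma~\ref{l:vanish} shows that $\Ext^{\geqslant2}(X,\Delta-)$ vanishes on $\cD_\xi$, so $\Ext^1(X,\Delta-)$ is right exact there. Replace $X$ by its universal extension by copies of $\Delta(A_\xi)$. The connecting map is onto $\Ext^1(X,\Delta N)$ for $N=A_\xi$, and hence for all $N\in\cD_\xi$. So the new object has no higher Ext to $\Delta(\cD_\xi)$. By \eqref{e:ext}, the vanishing obtained earlier persists. At the end we get $P_\mu$.

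Every object of $\cE$ is a quotient of a sum of the $P_\mu$. Let $\cT$ be the category of finite dimensional modules over $\bigoplus\Hom(P_\mu,P_\xi)$. The natural functor $\cE\to\cT$ is exact and fully faithful, and preserves all Ext groups.

Let $\cT_{\leqslant\mu}$ consist of the $Y$ such that $\Hom(P_\xi,Y)=0$ unless $\xi\leqslant\mu$. It contains $\Delta(\cD_\mu)$, and on it we have $\Hom(P_\mu,-)=\Hom(\Delta A_\mu,-)$. This is an exact functor $\cT_{\leqslant\mu}\to\cD_\mu$, with kernel $\cT_{<\mu}$ and with the exact, fully faithful left adjoint $\Delta$. A simple $L$ is a quotient of $\Delta(A_\mu)$, where $\mu$ is maximal with $\Hom(P_\mu,L)\neq0$. Its projective cover is a summand of $P_\mu$ and inherits the required filtration. So $\cT$ is standardly stratified, with $\gr\cT=\cD$ and $\cT^\oD=\cE$.

The exact biadjoint functors $E_i,F_i$ preserve the projectives of $\cE$, so they extend to biadjoint functors on $\cT$. They satisfy (TPC3) by Lemma~\ref{l:ext}(2) and \eqref{e:F}, so they induce the diagonal action on $[\cT]\cong[\cD]$. Hence $\cT$ is a tensor product categorification. By naturality, its sequences \eqref{e:ses} are those defining $\cE$. So (R1) and (R3) say that the induced action on $\cD$ is the given one. Orthogonality follows from \eqref{e:ext}.
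\end{proof}

\subsection{Checking perfectness}

\begin{Lem}\label{l:perfect}
The category $\cD$ is perfect if $\g$ is of finite type, or if $\cD=\cC^1\boxtimes R^\nu\text{-}\mathrm{mod}$.
\end{Lem}
\begin{proof}
In finite type, $R_\beta$ has finite graded global dimension; see \cite{Kat,McN,BKM} and \cite[Thm.~4.1]{Kle}. (All homogeneous choices of $Q_{ij}$ give isomorphic algebras over $\bar\K$.) So Ext between finite dimensional modules with nilpotent dots vanishes in high degrees. The object $E'_\beta N$ has composition factors $B\boxtimes L$, with $B$ a simple $R_\beta$-module and $L\in\cD$ simple. Since $E''_\beta P$ is projective in $\cD$, we have
\[
\Ext^*_{R_\beta}(E''_\beta P,B\boxtimes L)=\Ext^*_{R_\beta}(\Hom(E''_\beta P,L)^*,B),
\]
which is bounded.

In the second case, we must bound $\Ext^*_\cN(\Delta P,\cE)$. If $P$ has second weight $\nu$, the higher Ext groups vanish by Lemma~\ref{l:ext}(1). Every other indecomposable projective is a summand of some $F''_iP_1$ with $P_1$ projective. The functor $F_i$ preserves boundedness, so we conclude by \eqref{e:F} and downward induction on the second weight.
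\end{proof}

\subsection{Several factors}

\begin{Cor}\label{c:exist}
In finite type, every $\g^{\oplus n}$-categorification $\cD$ has a tensor product categorification.
\end{Cor}
\begin{proof}
We induct on $n$, for all $\g$ at once; the case $n=1$ is trivial. Regard $\cD$ as a $(\g^{\oplus2})^{\oplus(n-1)}$-categorification, as in \S\ref{s:ind}. Let $\cC'$ be a tensor product categorification of it, and put $\cT=\cT(\cC')$. Composing the two standardization functors stratifies $\cT$, with associated graded $\cD$, for the order which compares first weights and then uses the order of $\cC'$. Condition (TPC3) is inherited.

We must check that the order of (TPC1) suffices. Let $M\in\cD_\mu$ and $N\in\cD_\xi$ have a nonzero Ext between their standardizations, and put $\beta=\mu_1-\xi_1$. By \eqref{e:ext}, some $\Ext^k_{\cC'}(E''_\beta\Delta M,E'_\beta\Delta N)$ is nonzero. The first object is filtered by standards in strata $(\mu_1,\mu_2+\beta_2,\dots,\mu_n+\beta_n)$, with $\beta_l\geqslant0$ and $\sum\beta_l=\beta$. By (S1), for one of these we have
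\[
\sum_{l=2}^r(\mu_l+\beta_l)\geqslant\sum_{l=2}^r\xi_l\qquad\text{for all }r.
\]
Adding $\mu_1=\xi_1+\beta$ gives $\mu\leqslant\xi$.

Consequently, in an indecomposable projective with label in the stratum $\mu$, the standards from strata $\not\geqslant\mu$ form a quotient. This quotient is zero, since the head is simple. It follows in turn that the composition factors of $\Delta N$ lie in strata $\leqslant\xi$. So $\cT$ is stratified for the order of (TPC1). By construction its splitting is $\cC'$, so the induced action is the given one.
\end{proof}

\section{Proof of uniqueness}

\subsection{Main result}
Let $\cC$ be an $n$-fold tensor product categorification, $n\geqslant2$. Proposition~\ref{p:split} defines an exact functor
\[
\Psi\colon\cC^\oD\to\cE(\cC'),\qquad(\Psi X)(\bk)=GE_\bk X.
\]
It commutes with $G$, with the $E_i$ and with the action of $\cH$.

\begin{Thm}\label{t:unique}
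If $\cC$ is orthogonal, then $\Psi$ induces isomorphisms $\Ext^*_\cC(X,Y)\cong\Ext^*_\cN(\Psi X,\Psi Y)$. It is an equivalence onto the subcategory of objects $Z$ with $GZ\in\cC'^\oD$.

For $n=2$, we may assume instead that $\Ext^*(\Delta M,\Delta N)=0$ whenever $M,N$ lie in different strata and all $E''_j$ kill $M$.
\end{Thm}
\begin{proof}
By Lemma~\ref{l:weak}(2), $\Psi$ commutes with each $F_i$. It then respects $\eta,\varepsilon,\rho$, and hence both adjunctions. Call $Y$ {\it good} if the comparison map on Ext is bijective for all $X$ and in all degrees. If two terms of a short exact sequence are good, so is the third. By adjunction, $F_jY$ is good whenever $Y$ is.

We show that $\Delta N$ is good, by downward induction on the first weight of $N$. Suppose first that all ${}_1E_j$ kill $N$, and take $X=\Delta M$. If the first weights differ, both sides vanish, by orthogonality and \eqref{e:ext}. If they agree, $G$ identifies both sides with Ext in $\cC'$, by (S3) and Lemma~\ref{l:ext}(1). So $\Delta N$ is good.

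Next, $\Delta({}_1F_jN_1)$ is good by induction, since $F_j\Delta(N_1)$ is filtered by it and by standards of larger first weight.

For general $N$, the units give an exact sequence in one stratum,
\[
0\to N_0\to N\to\bigoplus_j{}_1F_j\,{}_1E_jN\to N_2\to0,
\]
where all ${}_1E_j$ kill $N_0$. Suppose that, for every object of this stratum, the comparison map is bijective in degrees $<k$ and injective in degree $k$. This is true for $k=-1$. Applying it to $N_2$, the five lemma gives the same statement with $k+1$ for $N$. So $\Delta N$ is good.

Thus all objects are good. The image of $\Psi$ contains the standard objects, and is closed under extensions because $\Psi$ is bijective on $\Ext^1$. This identifies the image.

For the last assertion, reverse the roles of $X$ and $Y$. Use downward induction on the second weight of $M$, and the counit $\bigoplus_jF''_jE''_jM\to M$, whose cokernel is killed by all $E''_j$.
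\end{proof}

\subsection{Checking orthogonality}

\begin{Lem}\label{l:orth}
The category $\cC$ is orthogonal if $[\gr\cC]$ is isotypic for the first copy of $\g$, or if $\g$ is of finite type.
\end{Lem}
\begin{proof}
Let $N\neq0$ be killed by all ${}_1E_j$, and let $\kappa$ be its first weight. By (S1), it suffices to consider $M$ of first weight $\kappa'>\kappa$. In the isotypic case there is no such $M$.

In finite type, each $F_\bk\Delta N$ is filtered by standards whose first weights are weights of the irreducible module $V(\kappa)$. These are all $\geqslant w_0\kappa$. Let $\xi$ be the antidominant Weyl conjugate of $\kappa'$. We have $\xi\not\geqslant w_0\kappa$, since otherwise $\kappa'\leqslant w_0\xi\leqslant\kappa$. By (S1) and adjunction,
\[
\Ext^*(E_\bk\Delta M_1,\Delta N)=0
\]
for every word $\bk$ and every $M_1$ of first weight $\xi$. Now $E_\bk\Delta M_1$ is filtered by $\Delta({}_1E_\bk M_1)$ and by objects of the same form with shorter words. By induction on length, $\Ext^*(\Delta({}_1E_\bk M_1),\Delta N)=0$.

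Passing from $\kappa'$ down to $\xi$ by simple reflections gives a word $\bk$ such that ${}_1F_\bk$ kills no nonzero object of first weight $\kappa'$. The counit ${}_1E_\bk\,{}_1F_\bk M\to M$ is then surjective, and its kernel again has first weight $\kappa'$. Dimension shifting gives $\Ext^*(\Delta M,\Delta N)=0$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{A} and of Theorem~\ref{B}(1)--(3)]
Existence follows from Corollary~\ref{c:exist}, Theorem~\ref{t:exist} and Lemma~\ref{l:perfect}.

For uniqueness in Theorems~\ref{A} and~\ref{B}(1), we induct on $n$. Let $\cC_1,\cC_2$ be two tensor product categorifications of the same category. Their splittings $\cC_1',\cC_2'$ are equivalent by induction. By Lemma~\ref{l:orth} and Theorem~\ref{t:unique}, $\cC_1^\oD$ and $\cC_2^\oD$ are equivalent to the same subcategory of $\cE(\cC_1')$. The resulting exact equivalence commutes with standardization, with the $E_i$ and with $\cH$. It preserves projectives, so it extends to a strongly equivariant equivalence $\cC_1\cong\cC_2$.

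The same argument gives uniqueness in (3). It also applies in (2), by the last part of Theorem~\ref{t:unique}. There an object killed by all $E''_j$ lies in a maximal stratum, so the required vanishing follows from (S1).

Finally, let $\cC$ be an orthogonal tensor product categorification with two factors. Theorem~\ref{t:unique} and \eqref{e:ext} give
\[
\Ext^*_\cC(\Delta M,\Delta N)\cong\Ext^*_{R_\beta}(E''_\beta M,E'_\beta N).
\]
If $M$ is projective, then $\Delta M$ has finite projective dimension, by downward induction on the strata. So $\gr\cC$ is perfect.
\end{proof}

\section{Counterexamples}
We now prove Theorem~\ref{B}(4). Let $\K$ be algebraically closed and the $Q_{ij}$ homogeneous. Write $\cV(\nu)$ for the categorification $R^\nu$-mod of \cite{KK,Web}, and $\mathbb V$ for its simple object of weight $\nu$.

\subsection{Failure of uniqueness}
If $\g$ is not of finite type, there is a nonzero sum $\beta$ of simple roots such that $\nu=-\beta$ is dominant \cite[Thm.~4.3]{Kac}. All weights $\mu$ of $\cV=\cV(\nu)$ are then negative, so $(\mu,0)>(0,\mu)$.

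Let $\cB$ be the category of arrows $U\to U'$ in $\cV$, with $\g$ acting termwise. Put the objects $U\to0$ of weight $\mu$ in the stratum $(0,\mu)$, and the objects $0\to U'$ in the stratum $(\mu,0)$. These are the standard objects. The indecomposable projectives are $0\to P$ and $P\xrightarrow{\,1\,}P$, and the latter is an extension of $P\to0$ by $0\to P$. So $\cB$ is a tensor product categorification of $(\cV(0)\boxtimes\cV)\oplus(\cV\boxtimes\cV(0))$, and so is $\cV\oplus\cV$.

Add $\cV(0)\oplus\cT(\cV\boxtimes\cV)$ to each. We obtain two tensor product categorifications of $(\cV(0)\oplus\cV)\boxtimes(\cV(0)\oplus\cV)$. In weight $\nu$, one is semisimple and the other is the category of representations of the $A_2$ quiver. They are therefore inequivalent.

\subsection{Failure of existence}

\begin{Prop}
Let $U$ be a finite dimensional $R_\beta$-module with nilpotent dots, such that $\Ext^k_{R_\beta}(U,U)\neq0$ for infinitely many $k$. Then there are $\nu$ and a categorification $\cB$ such that $\cV(\nu)\boxtimes\cB$ has no tensor product categorification.
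\end{Prop}
\begin{proof}
For large $\nu$, there is an object $N\in\cV(\nu)$ with $E_\beta N\cong U\otimes\mathbb V$. Let $\mathcal P\subset\cV(\nu)$ be the additive closure of the summands of all monomials in the $E_i,F_i$ applied to $N$. Each indecomposable of $\mathcal P$ is a summand of some $F_\bi E_\bj N$, so there are finitely many in each weight. The action on $\mathcal P$ extends to the category $\cB$ of finite dimensional $\mathcal P$-modules. The maps $\rho$ and $\sigma$ remain invertible, so $\cB$ is a categorification.

The object $N$ gives a projective $P\in\cB$, with $E_\beta P\cong U\otimes\mathbb V$. In $\cV(\nu)\boxtimes\cB$ we have
\[
\Ext^*_{R_\beta}\bigl(E''_\beta(\mathbb V\boxtimes P),E'_\beta(N\boxtimes\mathbb V)\bigr)=\Ext^*_{R_\beta}(U,U).
\]
So this category is not perfect. Any tensor product categorification of it would be orthogonal by Lemma~\ref{l:orth}, contradicting Theorem~\ref{B}(3).
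\end{proof}

Suppose that $a_{ij},a_{ji}\leqslant-2$, so that $Q_{ij}\in(u,v)^2$. Let $R=R_{\alpha_i+\alpha_j}$, let $e,e'$ be the idempotents of the words $ij,ji$, and let $U$ be the one-dimensional module on which $e$ acts by $1$ and the dots by $0$. The ring $B=R/Re'R=\K[u,v]/(Q_{ij})$ has the projective resolution $0\to Re'\to Re\to B\to0$, and $\Hom(Re',U)=0$. Hence $\Ext^{>0}_R(B,U)=0$, and $\Ext^*_R(U,U)=\Ext^*_B(\K,\K)$. This is unbounded, since $B$ is singular at the origin. The proof of Theorem~\ref{B} is complete.

Kleshchev \cite[\S4]{Kle} remarks that outside finite type some $R_\beta$ always has infinite global dimension. Granting this, the proposition gives failure of existence in every such type. We have proved it only in the case above.

\end{document}
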